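\documentclass[review]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Op}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\Tr}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
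\newcommand{\cat}{{}^\frown}
\newcommand{\ug}{\mathfrak u<\mathfrak g}

\begin{document}
\begin{frontmatter}

\title{\bfseries Sobriety of Meet-Continuous Lattices with a Countable Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a meet-continuous complete lattice with a countable basis, such as
the open-set lattice or the regular open algebra of a second-countable space.
We prove in ZFC that if the Scott space $\Sigma L$ is sober, then the Scott
topology of $L$, regarded as a subspace of the Cantor space, is completely
Baire. Under the consistent hypothesis $\ug$ this condition characterizes
sobriety. Sobriety is then also equivalent to joint continuity of the join and
to the formula $\Sigma(L\times L)=\Sigma L\times\Sigma L$, and it passes to
arbitrary products. Under the continuum hypothesis the four conditions are
pairwise inequivalent. Consequently, ZFC does not decide whether every sober
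open-set lattice of a second-countable $T_3$ space is a topological
join-semilattice.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Scott space of a dcpo need not be sober \cite{Johnstone1981}, even when
the dcpo is a complete lattice \cite{Isbell1982} or a countable distributive
complete lattice \cite{MiaoEtAl2023}. For a complete lattice $L$, the standard
route to sobriety has two steps \cite[Corollary~II-1.12]{GierzEtAl2003}. The
product formula $\Sigma(L\times L)=\Sigma L\times\Sigma L$ makes the join
jointly continuous, and joint continuity of the join makes $\Sigma L$ sober.
Xu established the product formula for countably presented frames
\cite{Xu2026}, and Xu and Ji did so for countable meet-continuous lattices
\cite{XuJi2026}. For general complete lattices the second step cannot be
reversed \cite[Example~4.11]{ChenKouLyu2021}, and sobriety is not preserved by
binary products \cite{He2026}.

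Whether the second step can be reversed for the lattices that arise in
topology is the issue behind a question of Ern\'e
\cite[Question~3.6]{XuZhao2021}. The join of the regular open algebra
$\RO(\mathbb R)$ is not jointly continuous \cite{ErneGatzke1985}, so this
algebra had to be either non-sober or a counterexample to the converse. Xi,
Shen and Zhao showed that it is non-sober. More generally, they proved that for
a second-countable $T_3$ space $X$, sobriety of $\Sigma\RO(X)$ amounts to
density of the isolated points \cite{XiShenZhao2026}. He, Dong and Wang then
showed that the open-set lattice $\Op(\mathbb Q)$ is non-sober
\cite{HeDongWang2026}.

The lattices $\RO(X)$ and $\Op(X)$ of a second-countable space, and those
treated in \cite{Xu2026,XuJi2026}, are all meet-continuous and have a countable
basis. This paper determines how sobriety, joint continuity and the product
formula are related throughout this class. The link between them is a Baire
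category property. If $B$ is a countable basis of $L$, the Scott topology can
be identified with the subspace
\[
  \sigma_B(L)=\{U\cap B:U\text{ is Scott open}\}
\]
of the compact metrizable space $2^B$. A space is \emph{completely Baire} if
all its closed subspaces are Baire spaces.

\begin{maintheorem}
Let $L$ be a meet-continuous lattice with a countable basis $B$, and consider
the following statements:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.8em]
  \item $\Sigma(L\times L)=\Sigma L\times\Sigma L$;
  \item $\Sigma L$ is a topological join-semilattice;
  \item $\Sigma L$ is sober;
  \item $\sigma_B(L)$ is completely Baire.
\end{enumerate}
In ZFC, \textup{(1)} $\Rightarrow$ \textup{(2)} $\Rightarrow$ \textup{(3)}
$\Rightarrow$ \textup{(4)}. If $\ug$, the four statements are equivalent. If
the continuum hypothesis holds, none of the three implications can be reversed,
even for frames.
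\end{maintheorem}

The inequality $\ug$ between the ultrafilter number and the groupwise density
number is consistent with ZFC \cite{BlassLaflamme1989}. Under the continuum
hypothesis (CH), a counterexample to (3) $\Rightarrow$ (2) is the open-set
lattice of a subspace of the Cantor space. Hence the converse of the classical
criterion is independent of ZFC already for the topologies of second-countable
$T_3$ spaces. The preservation of sobriety by products of frames with a
countable basis is independent as well. Under a definability condition that
$\RO(X)$ satisfies, the four statements are equivalent in ZFC. In particular,
the non-sobriety of $\Sigma\RO(\mathbb R)$ follows from the theorem of Ern\'e
and Gatzke.

Condition (4) is modelled on the completely Baire filters studied by
Marciszewski \cite{Marciszewski1998}. Our use of $\ug$ is inspired by
Zdomskyy's work on the Menger property \cite{Zdomskyy2005}. The set of disjoint
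pairs in one of the CH examples is taken from \cite{XiShenZhao2026}.

\section{Preliminaries}

Our references are \cite{GierzEtAl2003} for domain theory and
\cite{Blass2010,Kechris1995} for set theory. We put $\N=\{0,1,2,\ldots\}$ and
identify subsets of a countable set $S$ with points of $2^S$.

Let $L$ be a complete lattice. An upper set $U\subseteq L$ is \emph{Scott open}
if it meets every directed set whose supremum lies in $U$. The resulting space
is $\Sigma L$. A nonempty set $T\subseteq L$ is \emph{irreducible} if $U\cap V$
meets $T$ whenever the Scott-open sets $U$ and $V$ do. The closure of an
irreducible set is irreducible, and $\Sigma L$ is \emph{sober} exactly when
every irreducible closed set has a greatest element. The space $\Sigma L$ is a
\emph{topological join-semilattice} if
$\vee\colon\Sigma L\times\Sigma L\to\Sigma L$ is continuous. This means that
whenever $x\vee y$ lies in a Scott-open set $O$, there are Scott-open sets
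$U\ni x$ and $V\ni y$ with $U\cap V\subseteq O$.

A \emph{meet-continuous lattice} is a complete lattice in which
$x\wedge\bigvee D=\bigvee_{d\in D}(x\wedge d)$ for all directed $D$. It is a
\emph{frame} if this holds for all subsets $D$.

\begin{definition}
A \emph{basis} of $L$ is a sublattice $B$ containing $0$ and $1$ such that
$x=\bigvee(B\cap\da x)$ for all $x\in L$. An \emph{ideal} of $B$ is a nonempty
lower set of $B$ closed under finite joins. An ideal $I$ is a \emph{cover} of
$b\in B$ if $b\le\bigvee I$.
\end{definition}

The way-below relation plays no part in this definition. Any countable
join-dense set generates a countable basis. Given a countable basis $B$, we fix
finite sets $B_0\subseteq B_1\subseteq\cdots$ with union $B$.

\begin{lemma}\label{lem:trace}
An upper set $W$ of $B$ belongs to $\sigma_B(L)$ if and only if it meets every
cover of each of its elements. In that case $\ua W$ is Scott open.
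\end{lemma}

\begin{proof}
Necessity holds because covers are directed. Conversely, let $D$ be directed
with $\bigvee D\in\ua W$. The ideal $B\cap\da D$ has supremum $\bigvee D$, so
it covers an element of $W$ and therefore meets $W$. Hence $D$ meets $\ua W$.
Finally, $B\cap\ua W=W$.
\end{proof}

A \emph{semifilter} is a nonempty family of infinite subsets of $\N$ that is
closed under supersets and finite modifications.

\begin{remark}\label{rem:facts}
We rely on the following known results.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A separable metrizable space is completely Baire if and only if it has no
nonempty countable closed subspace without isolated points
\cite{Hurewicz1928}.
\item Assume $\ug$. For every semifilter $\mathcal S$ there is a finite-to-one
map $h\colon\N\to\N$ such that $\{h[Y]:Y\in\mathcal S\}$ is the cofinite
filter, a nonprincipal ultrafilter, or the family of all infinite sets. This is
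Laflamme's \emph{semifilter trichotomy} \cite{Laflamme1992}; see also
\cite[9.22]{Blass2010}. It is the only consequence of $\ug$ that we use.
\item Let $\mathcal H\subseteq2^\N$ be invariant under finite modifications. If
$\mathcal H$ is Borel, it has measure $0$ or $1$ for the fair-coin measure
$\mu$. If $\mathcal H$ is analytic, it is meager or comeager
\cite{Kechris1995}.
\item If $\mathcal H\subseteq2^\N$ is comeager and closed under supersets,
there is a finite-to-one $h\colon\N\to\N$ such that $h^{-1}[Z]\in\mathcal H$
for every infinite $Z$; see \cite[Section~5]{Blass2010}.
\end{enumerate}
\end{remark}

\section{Schemes, irreducible sets, and completely Baire topologies}

In this section, we prove in ZFC that sobriety makes the Scott topology
completely Baire. Throughout, $L$ is a meet-continuous lattice with a countable
basis $B$.

\subsection{Schemes and small sets of branches}

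A \emph{node} is a finite sequence of natural numbers, and a \emph{branch} is
an element of $\N^\N$. We write $t\sqsupseteq s$ if $t$ extends or equals $s$,
and $f|n$ for the initial segment of $f$ of length $n$.

\begin{definition}
A \emph{scheme} in $L$ is a family $(W_s)$ of Scott-open sets, indexed by the
nodes, such that the following hold for every $c\in B$.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3.2em]
\item There is an $n$ such that $c\in W_t\Leftrightarrow c\in W_{t|n}$ whenever
$|t|\ge n$.
\item For each node $s$ there is a number $\varphi_c(s)$ such that
$c\in W_t\Leftrightarrow c\in W_s$ whenever $t\sqsupseteq s\cat i$ with
$i\ge\varphi_c(s)$.
\end{enumerate}
For a branch $f$, put
$W_f=\{c\in B:c\in W_{f|n}\text{ for all large }n\}$. This is an upper set of
$B$. We call $f$ \emph{bad} if $W_f\notin\sigma_B(L)$.
\end{definition}

\begin{lemma}\label{lem:scheme}
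The space $\sigma_B(L)$ is completely Baire if and only if every scheme has a
branch that is not bad.
\end{lemma}

\begin{proof}
Suppose that $\mathcal A=\{A_0,A_1,\ldots\}$ is closed in $\sigma_B(L)$ and has
no isolated points. Recursively choose Scott-open sets $W_s$ with
$W_s\cap B\in\mathcal A$, and numbers $k_s\ge|s|$, as follows. Start with
$W_\emptyset=\ua A_0$ and $k_\emptyset=0$. Let $W_{s\cat i}$ agree with $W_s$
on $B_{k_s+i}$ and satisfy $W_{s\cat i}\cap B\ne A_{|s|}$. Take
$k_{s\cat i}>k_s+i$ so large that these two sets differ on $B_{k_{s\cat i}}$.
Then $(W_s)$ is a scheme. Each $W_f$ lies in the closure of $\mathcal A$ in
$2^B$ and differs from every $A_n$. Hence every branch is bad.

Conversely, suppose that all branches of a scheme are bad, and let
$\mathcal A$ consist of the sets $W_s\cap B$ for nodes $s$. Every sequence of
nodes has a subsequence $(t_k)$ of one of three kinds: it is constant; or
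$t_k\sqsupseteq s\cat i_k$ for a fixed $s$, with $i_k\to\infty$; or
$t_k\sqsupseteq f|k$ for a fixed branch $f$. By (S1) and (S2), the closure of
$\mathcal A$ in $2^B$ is therefore $\mathcal A\cup\{W_f:f\in\N^\N\}$. So
$\mathcal A$ is closed in $\sigma_B(L)$. By (S2), each $W_s\cap B$ is a limit
of sets $W_f$. These lie in the closure of $\mathcal A$ but not in
$\mathcal A$, so $\mathcal A$ has no isolated points.
Remark~\ref{rem:facts}(1) now gives both directions.
\end{proof}

Let $\varphi$ map nodes to natural numbers. A branch $f$ \emph{follows
$\varphi$ from} a node $t$ if $f\sqsupseteq t$ and $f(n)\ge\varphi(f|n)$ for
all $n\ge|t|$. A set $Z$ of branches is \emph{$t$-large} if, for every
$\varphi$, some member of $Z$ follows $\varphi$ from $t$. It is \emph{small} if
there is a $\varphi$ that no member of $Z$ follows from any node. The small
sets are the sets that are not strongly dominating in the sense of
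\cite{GRSS1995}.

\begin{lemma}\label{lem:small}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A countable union of small sets is small, and $\N^\N$ is not small.
\item A $t$-large set remains $t$-large after a small set is removed.
\item For every $Z$, the set of those $f\in Z$ such that $Z$ fails to be
$(f|n)$-large for infinitely many $n$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), combine witnesses $\varphi_k$ into
$\varphi(s)=\max_{k\le|s|}\varphi_k(s)$, and note that every $\varphi$ is
followed by some branch. For (2), take the maximum of two functions.

For (3), whenever $Z$ is not $t$-large, choose a witness $\psi_t$. Let
$\varphi(s)$ bound the numbers $\psi_t(s)$ with $t\sqsubseteq s$. If $f\in Z$
follows $\varphi$ from $f|m$ and $n\ge m$, then $Z$ is $(f|n)$-large, since
otherwise $f$ would follow $\psi_{f|n}$ from $f|n$.
\end{proof}

\subsection{An irreducible set built from a scheme}\label{sec:witness}

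Until Theorem~\ref{thm:baire}, fix a scheme $(W_s)$ and a non-small set $Z$ of
branches. Assume that for every $f\in Z$ we have $1\in W_f$ and are given a
cover $I_f$ of $1$ disjoint from $W_f$. For a node $t$, define
\[
  P_t=\bigl\{u\in B:\{f\in Z:u\in I_f\}\text{ is $t$-large}\bigr\}.
\]
Call a pair $(u,c)\in B^2$ \emph{separated} if $u\in P_t$ and $c\in W_t$ for
some $t$.

\begin{lemma}\label{lem:P}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $P_t$ is a lower set of $B$ disjoint from $W_t$.
\item If $u\in P_t$, then for every $\varphi$ there is an $f\in Z$ following
$\varphi$ from $t$ such that $u\in I_f$ and each element of $I_f$ lies in
$P_{f|n}$ for all large $n$.
\item If $(u,c)$ is separated, there is a cover $D(u,c)$ of $1$ containing $u$
such that $(d,c)$ is separated for all $d\in D(u,c)$.
\item There are a node $r$ and elements $p\in P_r$ and $e\in B\cap W_r$ such
that $(e,p)$ is separated.
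\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $P_t$ is a lower set because each $I_f$ is. If $u\in W_t$ and
$f\in Z$ follows $\varphi_u$ from $t$, then $u\in W_f$, so $u\notin I_f$. Hence
$u\notin P_t$.

(2) Apply Lemma~\ref{lem:small}(3) to the countably many sets
$\{f\in Z:d\in I_f\}$, $d\in B$. We obtain a small set $Z_0$ such that, for
$f\in Z\setminus Z_0$, each element of $I_f$ lies in $P_{f|n}$ for all large
$n$. Now use Lemma~\ref{lem:small}(2).

(3) Let $u\in P_t$ and $c\in W_t$. Take $f$ from (2) with $\varphi=\varphi_c$.
Then $c\in W_{f|n}$ for all $n\ge|t|$, so $D(u,c)=I_f$ works.

(4) Any $f\in Z\setminus Z_0$ has an initial segment $t$ with $0\in P_t$ and
$1\in W_t$. Since $W_t$ is Scott open, there is a $p\in D(0,1)\cap W_t$. The
pair $(p,1)$ is separated, say $p\in P_r$ and $1\in W_r$. The node $t$ shows
that $(0,p)$ is separated. Choose $e\in D(0,p)\cap W_r$.
\end{proof}

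Fix $r$, $p$ and $e$ as in (4), and put $c=e\vee p$. Then $c\in W_r$ and
$(e,c)$ is separated. List the covers chosen in (3), one for each separated
pair, as $(D_n)_{n\ge|r|}$, with $D_{|r|}=D(e,c)$. Let
$d_{n,0}\le d_{n,1}\le\cdots$ be cofinal in $D_n$. To an ideal $H$ of $B$ we
attach the tree
\[
  \Tr(H)=\{s\sqsupseteq r: d_{n,s(n)}\notin H\text{ whenever }|r|\le n<|s|\}.
\]
It contains $r$ and shrinks as $H$ grows. Write $\Tr(u)$ for
$\Tr(B\cap\da u)$. Define two subsets of $B$:
\begin{itemize}
\item $x\in T$ if, for every ideal $H$ containing $e$, either $x\in H$ or
$x\in P_s$ for some $s\in\Tr(H)$;
\item $x\in O$ if there is a $u\ge e$ in $B$ such that $(u,x)$ is separated and
$x\in W_s$ for all $s\in\Tr(u)$.
\end{itemize}

\begin{lemma}\label{lem:disjoint}
We have $e,p\in T$, $e\vee p\in O$, and $T\cap O=\emptyset$.
\end{lemma}

\begin{proof}
Clearly $e\in T$, and $p\in T$ because $p\in P_r$. Choose $i\ge\varphi_c(r)$
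with $e\le d_{|r|,i}$, and put $u=d_{|r|,i}$. Then $(u,c)$ is separated. Every
$s\in\Tr(u)$ other than $r$ satisfies $s(|r|)>i$, so $c\in W_s$ by (S2). Thus
$c\in O$.

Suppose that $u$ witnesses $x\in O$. By Lemma~\ref{lem:P}(1), $x\not\le u$, and
$x\notin P_s$ for all $s\in\Tr(u)$. The ideal $B\cap\da u$ therefore shows that
$x\notin T$.
\end{proof}

\begin{lemma}\label{lem:Oopen}
$O\in\sigma_B(L)$.
\end{lemma}

\begin{proof}
The set $O$ is an upper set of $B$. Let $u$ witness $x\in O$, and let $I$ cover
$x$. Then $I$ meets every Scott-open set containing $x$. In particular, there
is an $x_0\in I$ such that $(u,x_0)$ is separated. Let $D(u,x_0)=D_n$.

Say that $y\in B$ \emph{settles} $s$ if $y\in W_t$ for all $t\sqsupseteq s$. By
(S2), if $y\in W_s$, then $y$ settles all but finitely many immediate
successors of $s$. We claim that for each $k\ge|r|$ there is a $y_k\in I$ above
$x_0$ such that:
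\begin{itemize}
\item $y_k\in W_s$ for all $s\in\Tr(u)$ with $|s|\le k$;
\item $y_k$ settles all but finitely many $s\in\Tr(u)$ of length $k+1$.
\end{itemize}
For $k=|r|$, take any element of $I\cap W_r$ above $x_0$. Given $y_k$, consider
the finitely many unsettled $s\in\Tr(u)$ of length $k+1$. For each of them
$x\in W_s$, so we may choose an element of $I\cap W_s$. Let $y_{k+1}$ be the
join of $y_k$ and these elements. This proves the claim.

Choose $i$ such that $u\le d_{n,i}$ and $s(n)\le i$ for each $s\in\Tr(u)$ of
length $n+1$ not settled by $y_n$. Put $u'=d_{n,i}$. Then $(u',x_0)$ is
separated, and hence so is $(u',y_n)$. The tree $\Tr(u')\subseteq\Tr(u)$
contains no unsettled node of length $n+1$, so $y_n\in W_s$ for all
$s\in\Tr(u')$. Thus $y_n\in I\cap O$, and Lemma~\ref{lem:trace} applies.
\end{proof}

\begin{lemma}\label{lem:Tirr}
$T$ is irreducible in $\Sigma L$.
\end{lemma}

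\begin{proof}
Let $U$ and $V$ be Scott open. We first prove the following.

\smallskip
\noindent\emph{Claim. Let $t\sqsupseteq r$, $x\in U\cap P_t$ and
$y\in V\cap B$. There are $x'\le x$ in $U\cap B$, $y'\le y$ in $V\cap B$ and a
node $s$ such that $x'\vee y'\in P_s$, and $s\in\Tr(H)$ for every ideal $H$
with $t\in\Tr(H)$ and $x'\notin H$.}

\smallskip
Put $x_{|t|}=x$. Each $D_n$ covers $1$, so by meet-continuity we may
recursively choose numbers $g(n)$, for $n\ge|t|$, with
\[
  x_{n+1}:=x_n\wedge d_{n,g(n)}\in U.
\]
Take $f\sqsupseteq t$ as in Lemma~\ref{lem:P}(2), with $x\in I_f$ and
$f(n)\ge g(n)$ for all $n\ge|t|$. By meet-continuity again, $y'=y\wedge d$ lies
in $V$ for some $d\in I_f$. Since $x\vee y'\in I_f$, there is a $k\ge|t|$ with
$x\vee y'\in P_{f|k}$. Put $s=f|k$ and $x'=x_k$. For $|t|\le n<k$ we have
$x'\le d_{n,g(n)}\le d_{n,s(n)}$, so an ideal that omits $x'$ also omits
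$d_{n,s(n)}$. This proves the claim.

Now let $u\in U\cap T$ and $v\in V\cap T$. The ideals that contain $e$ and omit
$u$ form a compact subset of $2^B$. Since $u\in T$, this set is covered by the
clopen conditions ``$t\in\Tr(H)$'', where $t\sqsupseteq r$ and $u\in P_t$.
Hence there is a finite set $F_u$ of such nodes that meets $\Tr(H)$ for each of
these ideals $H$. Choose $F_v$ in the same way.

Starting from $(u,v)$, apply the claim successively to the nodes of $F_u$. Then
apply it to the nodes of $F_v$, with the roles of $U$ and $V$ exchanged. This
is possible because the sets $P_t$ are lower sets. We end with $u'\le u$ in $U$
and $v'\le v$ in $V$.

Let $H$ be an ideal with $e\in H$ and $u'\vee v'\notin H$. Then $H$ omits $u'$
or $v'$, say $u'$. Hence $u\notin H$, and some $t\in F_u$ lies in $\Tr(H)$. Let
$x'\ge u'$, $y'\ge v'$ and $s$ be the objects produced for $t$. Then
$x'\notin H$, so $s\in\Tr(H)$, and $u'\vee v'\in P_s$. Therefore
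$u'\vee v'\in T\cap U\cap V$.
\end{proof}

\begin{theorem}\label{thm:baire}
If $\Sigma L$ is sober, then the bad branches of any scheme in $L$ form a small
set. In particular, $\sigma_B(L)$ is completely Baire.
\end{theorem}

\begin{proof}
Suppose that the bad branches of $(W_s)$ do not form a small set. By
Lemmas~\ref{lem:trace} and~\ref{lem:small}(1), there are $a\in B$ and a
non-small set $Z$ such that, for each $f\in Z$, we have $a\in W_f$ and some
cover $I_f$ of $a$ misses $W_f$.

The lattice $\da a$ is meet-continuous with basis $B\cap\da a$. Its Scott space
is a closed subspace of $\Sigma L$, and so is sober. The sets $W_s\cap\da a$
form a scheme in it, and $I_f\cap\da a$ covers $a$ by meet-continuity. We may
thus assume that $a=1$.

By Lemmas~\ref{lem:disjoint}--\ref{lem:Tirr}, the closure of $T$ is irreducible
and misses $\ua O$. It contains $e$ and $p$ but not $e\vee p$, so it has no
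greatest element. This contradicts sobriety. The last assertion follows from
Lemma~\ref{lem:scheme}.
\end{proof}

\begin{corollary}\label{cor:baireproduct}
Let $L$ and $M$ be meet-continuous lattices with countable bases $B$ and $B'$.
If $\Sigma L$ and $\Sigma M$ are sober, then
$\sigma_{B\times B'}(L\times M)$ is completely Baire.
\end{corollary}

\begin{proof}
Let $(W_s)$ be a scheme in $L\times M$. Its sections at any $y\in B'$ form a
scheme in $L$, and its sections at any $x\in B$ form a scheme in $M$. By
Theorem~\ref{thm:baire} and Lemma~\ref{lem:small}(1), some branch $f$ is bad
for none of these countably many schemes. A cover of $(b,b')\in W_f$ has the
form $I\times I'$, where $I$ covers $b$ and $I'$ covers $b'$. We find first
$x\in I$ with $(x,b')\in W_f$, and then $y\in I'$ with $(x,y)\in W_f$. So $f$
is not bad for $(W_s)$, and Lemma~\ref{lem:scheme} applies.
\end{proof}

\section{The product formula}

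In this section, we pass from complete Baireness to the product formula. Let
$L$ and $M$ be meet-continuous lattices with countable bases $B$ and $B'$, and
fix a Scott-open set $O\subseteq L\times M$. To find an open rectangle inside
$O$, we move downwards in the two factors during disjoint intervals of time.

\subsection{Chains and good sets}

Let $b,x\in B$, and let $J=[p,q)$ be a nonempty interval of $\N$. Write
$b\to_Jx$ if there is an $x_0\in B_q$ with $x_0\le x$ such that
\[
  (b,y)\in O\ \Longrightarrow\ (x_0,y)\in O\qquad\text{for all }y\in B'_p.
\]
This relation persists when $x$ or $q$ is increased. If $I$ covers $b$, then
for every $p$ there are $q>p$ and $x\in I$ with $b\to_{[p,q)}x$, because $B'_p$
is finite.

For $X\subseteq\N$, an \emph{$X$-chain from $b$ to $x$} is a sequence
\[
  b=b_0\to_{J_1}b_1\to_{J_2}\cdots\to_{J_k}b_k\le x\qquad(k\ge0),
\]
where the intervals lie in $X$ and each lies entirely to the left of the next.
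We call $X$ \emph{good for $L$} if, for every $b\in B$, every cover $I$ of $b$
and every $m$, there is an $(X\setminus[0,m))$-chain from $b$ to an element of
$I$. The set $\N$ is good, and goodness is preserved by supersets and finite
modifications. Chains in $B'$ and good sets for $M$ are defined symmetrically.

\begin{lemma}\label{lem:merge}
Let $(a,a')\in O\cap(B_m\times B'_m)$, and let $X$ and $X'$ be disjoint subsets
of $\N\setminus[0,m)$. If there are an $X$-chain from $a$ to $x$ and an
$X'$-chain from $a'$ to $y$, then $(x,y)\in O$.
\end{lemma}

\begin{proof}
The intervals of the two chains are pairwise disjoint. Perform the steps of
both chains in the order of their intervals. Let $(b,b')$ be the current pair,
and let $t$ be the right endpoint of the last interval used, with $t=m$ at the
start. We show inductively that some $(x_0,y_0)\le(b,b')$ lies in
$O\cap(B_t\times B'_t)$.

Suppose, by symmetry, that the next step is $b\to_{[p,q)}c$, with witness
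$x_1\in B_q$. Since $p\ge t$, we have $y_0\in B'_p$. Also $(b,y_0)\in O$. Hence
$(x_1,y_0)\in O$, which continues the induction. After the last step we obtain
$(x,y)\in O$.
\end{proof}

The next lemma says that a sufficiently sparse set of times can be dispensed
with.

\begin{lemma}\label{lem:sparse}
Suppose that $\sigma_B(L)$ and $\sigma_{B'}(M)$ are completely Baire. For every
finite-to-one $h\colon\N\to\N$ there is an infinite set $Z$ such that
$\N\setminus h^{-1}[Z]$ is good for both $L$ and $M$.
\end{lemma}

\begin{proof}
We first work in $L$. A \emph{double step} from $b$ to $x$ consists of
intervals $J=[p,q)$ and $J'=[p',q')$, with $q\le p'$ and
$h[J]\cap h[J']=\emptyset$, such that $b\to_Jx$, $b\to_{J'}x$, and
\begin{equation}\label{eq:decide}
  x\le c\ \Longrightarrow\ b\le c\qquad\text{for all }c\in B_p.
\end{equation}
It \emph{starts} at $p$ and \emph{ends} at $q'$.

If $I$ covers $b$, then for each $p$ there is a double step from $b$ to an
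element of $I$ starting at $p$. Indeed, choose $J$ and $x_1\in I$ with
$b\to_Jx_1$. Then choose $J'$ to the right of the finite set $h^{-1}[h[J]]$,
and $x_2\in I$ with $b\to_{J'}x_2$. For each $c\in B_p$ with $b\not\le c$,
choose an element of $I$ that is not below $c$. Let $x$ be the join of all the
chosen elements.

Fix $a\in B$ and $m\in\N$. A \emph{path} is a finite, possibly empty, sequence
of consecutive double steps beginning at $a$, each of which starts no earlier
than $m$ and no earlier than the end of its predecessor. Let $s$ be a node or a
branch. A path is \emph{$s$-bounded} if each of its double steps starts at some
$p$ in the domain of $s$ and ends no later than $s(p)$. Let $A_s\subseteq B$ be
the set of final elements of $s$-bounded paths. For a node $s$, put
\[
  W_s=\ua\bigcup\{A_t:t\sqsupseteq s\text{ is a node}\}.
\]
A $t$-bounded path can be prolonged into any cover of its final element by a
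double step that starts beyond $|t|$. The longer path is bounded by an
extension of $t$. So $W_s$ is Scott open by Lemma~\ref{lem:trace}. Moreover,
\[
  \ua A_s\subseteq W_t\subseteq W_s\quad(t\sqsupseteq s),
  \qquad
  W_s\cap B_{|s|}=\ua A_s\cap B_{|s|}.
\]
The equality follows from \eqref{eq:decide} by deleting the double steps that
start at $|s|$ or later.

Let $\hat s$ arise from $s$ by replacing each entry $i$ with $i+1$ copies of
$i$. An $\hat s$-bounded path, and indeed any path bounded by an extension of
$\hat s$, is bounded by $\widehat{s\cat i}$ for all large $i$. Together with
the displayed relations, this shows that $s\mapsto W_{\hat s}$ is a scheme
whose limit along a branch $g$ is $B\cap\ua A_{\hat g}$. By
Lemma~\ref{lem:scheme}, one such limit belongs to $\sigma_B(L)$. It contains
$a$, so every cover of $a$ meets $A_{\hat g}$.

Now list $B$ as $(a_k)_{k\in\N}$, with every element occurring infinitely
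often. Let $f_k$ be the branch $\hat g$ obtained for $a=a_k$ and $m=k$. Obtain
$f'_k$ in the same way from $M$, and put
\[
  f(p)=\max\{f_k(p),f'_k(p):k\le p\}.
\]
Since $h$ is finite-to-one, each number belongs to only finitely many of the
finite sets $h\bigl[[p,f(p))\bigr]$. We can therefore recursively choose an
infinite set $Z$ with at most one element in each of them.

Let $I$ cover $b\in B$, and let $k$ be an arbitrarily large index with $a_k=b$.
Some $f_k$-bounded path, whose double steps start no earlier than $k$, leads
from $b$ into $I$. The two intervals of each double step lie in a single set
$[p,f(p))$ and have disjoint images under $h$. Hence one of them misses
$h^{-1}[Z]$. Keeping that interval at every step gives the required chain. The
same argument applies to $M$.
\end{proof}

\subsection{Open rectangles}

We say that $M$ has \emph{analytic covers} if the covers of each element of
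$B'$ form an analytic subset of $2^{B'}$.

\begin{theorem}\label{thm:product}
Suppose that $\sigma_B(L)$ and $\sigma_{B'}(M)$ are completely Baire. If $\ug$,
or if $M$ has analytic covers, then
$\Sigma(L\times M)=\Sigma L\times\Sigma M$.
\end{theorem}

\begin{proof}
Every point of the Scott-open set $O$ lies above a point
$(a,a')\in O\cap(B_m\times B'_m)$ for some $m$. It suffices to find an open
rectangle around $(a,a')$ inside $O$.

Assume first that $\ug$. Let $\mathcal S$ consist of the sets $Y\subseteq\N$
whose complement fails to be good for $L$ or fails to be good for $M$. This
family is empty or a semifilter. We claim that there are a finite-to-one map
$h$ and an ultrafilter $\cU$ on $\N$ such that
\begin{equation}\label{eq:ultra}
  h^{-1}[Z]\text{ is good for both $L$ and $M$ whenever }Z\in\cU.
\end{equation}
This is trivial if $\mathcal S$ is empty. Otherwise take $h$ from the
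semifilter trichotomy. In its third case, $h^{-1}[Z]\in\mathcal S$ for all
infinite $Z$, contrary to Lemma~\ref{lem:sparse}. So
$\{h[Y]:Y\in\mathcal S\}$ is contained in an ultrafilter $\cU$. For $Z\in\cU$,
the set $h^{-1}[\N\setminus Z]$ then cannot belong to $\mathcal S$. This proves
\eqref{eq:ultra}.

No two members of $\cU$ are disjoint, so we replace them by random sets. For
$b\in B$ and a cover $I$ of $b$, let $\mathcal H(b,I)$ be the set of all
$Z\subseteq\N$ such that, for every $k$, there is an
$(h^{-1}[Z]\setminus[0,k))$-chain from $b$ to an element of $I$. This is a
$G_\delta$ set, it is invariant under finite modifications, and it contains
$\cU$. Thus it contains $Z$ or $\N\setminus Z$ for every $Z$. Since
complementation preserves $\mu$, its measure is at least $1/2$, and hence is
$1$.

For $x\in B$, let $G(x)$ be the open set of all $Z$ for which there is an
$(h^{-1}[Z]\setminus[0,m))$-chain from $a$ to $x$. Put
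\[
  U=\{x\in B:\mu(G(x))>1/2\}.
\]
This is an upper set of $B$, and it contains $a$. Let $I$ cover $x\in U$. Then
$I$ covers every $b\le x$ in $B$. Concatenating chains gives
\[
  G(x)\cap\bigcap_{b\in B,\ b\le x}\mathcal H(b,I)
  \ \subseteq\ \bigcup_{d\in I}G(d).
\]
The left side has measure greater than $1/2$, and the union is countable and
directed. So $I$ meets $U$, and $\ua U$ is Scott open. Define $G'(y)$ and
$V\subseteq B'$ in the same way, starting from $a'$.

If $x\in U$ and $y\in V$, then comparing measures gives a $Z\in G(x)$ with
$\N\setminus Z\in G'(y)$. By Lemma~\ref{lem:merge}, $(x,y)\in O$. Hence
$\ua U\times\ua V\subseteq O$.

Assume instead that $M$ has analytic covers. The family of sets whose
complement is not good for $M$ is then analytic, and it is closed under
supersets and finite modifications. By Lemma~\ref{lem:sparse} and
Remark~\ref{rem:facts}(4) it is not comeager, so it is meager. Thus the sets
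good for $M$ form a comeager family. Choose a finite-to-one $h$ such that
$h^{-1}[Z]$ is good for $M$ for every infinite $Z$. Lemma~\ref{lem:sparse} now
yields disjoint sets $X$ and $X'$ that are good for $L$ and $M$, respectively.
We may remove $[0,m)$ from both.

Let $U$ be the set of elements reached from $a$ by an $X$-chain, and $V$ the
set of those reached from $a'$ by an $X'$-chain. By goodness and
Lemma~\ref{lem:trace}, $\ua U$ and $\ua V$ are Scott open. By
Lemma~\ref{lem:merge}, $\ua U\times\ua V\subseteq O$.
\end{proof}

\section{Two frames under the continuum hypothesis}

In this section, we separate the four conditions of the Main Theorem. Let
$K=P\times2^\N$, where $P$ is either a single point or the Cantor space. Let
$\A$ be the algebra of clopen subsets of $K$, and call the sets
$K_p=\{p\}\times2^\N$ the \emph{fibers}. Our frames arise from $\Op(K)$ by
neglecting a family of closed sets. We build this family in $\omega_1$ steps
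while keeping countably many promises at each step, in the manner of the usual
constructions of special ultrafilters, such as \cite{Canjar1988}.

\subsection{Stable families of clopen sets}

A \emph{test} is a nonempty lower set $\cN\subseteq\A$. Its \emph{translates}
are the tests
\[
  \cN/A=\{A'\in\A:A\cup A'\in\cN\}\qquad(A\in\cN).
\]
For a closed set $C\subseteq K$, a test $\cN$ is \emph{$C$-stable} if, for each
$A\in\cN$, some member of $\cN$ contains $A\cup C$. Translates and finite
intersections of $C$-stable tests are $C$-stable.

A \emph{system} is a nonempty countable set $\T$ of tests that is closed under
translates and finite intersections. The system generated by countably many
tests consists of the finite intersections of their translates. A closed set
$C$ is \emph{$\T$-null} if every member of $\T$ is $C$-stable. As $\T$ is
closed under translates, it is enough that every member of $\T$ contain a
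superset of $C$.

For a test $\cN$, put
\[
  G(\cN)=\{p\in P:K_p\subseteq A\cup A'\text{ for some }A,A'\in\cN\}.
\]
This set is open by compactness. A system $\T$ is \emph{rich} if $G(\cN)$ is
dense for all $\cN\in\T$. In that case $P_\T=\bigcap_{\cN\in\T}G(\cN)$ is dense
by the Baire category theorem.

\begin{lemma}\label{lem:pair}
Let $\T$ be a rich system, and let $\cM$ be a test that is stable under all
$\T$-null sets. Then $P_\T\subseteq G(\cM)$.
\end{lemma}

\begin{proof}
Let $p\in P_\T$ and $\T=\{\cN_0,\cN_1,\ldots\}$. Recursively choose sets $A_i$
and $A'_i$ that together cover $K_p$ and belong to the test
\[
  \bigcap_{k\le i}\cN_k/(A'_k\cup\cdots\cup A'_{i-1})\ \in\T.
\]
Then $A_i\in\cN_k$ and $A'_k\cup\cdots\cup A'_i\in\cN_k$ whenever $k\le i$. In
particular, $\bigcap_{i\ge m}A_i$ is $\T$-null for every $m$. By stability and
compactness, there are $0=m_0<m_1<\cdots$ and sets
$E_0\subseteq E_1\subseteq\cdots$ in $\cM$ with
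\[
  \bigcap_{m_j\le i<m_{j+1}}A_i\subseteq E_j.
\]
For each $j$, the closed set $C=K_p\setminus\bigcup_lE_l$ is contained in
$\bigcup_{m_j\le i<m_{j+1}}A'_i$, and this union belongs to $\cN_k$ for all
$k\le m_j$. So $C$ is $\T$-null, and some $E\in\cM$ contains it. By
compactness, $K_p\subseteq E\cup E_j$ for some $j$.
\end{proof}

For $N,A,A'\in\A$, put $A*_NA'=(A\cap N)\cup(A'\setminus N)$. A subset of $\A$
is \emph{$N$-decomposable} if it is closed under $*_N$.

\begin{lemma}\label{lem:decompose}
Let $\T$ and $\cM$ be as in Lemma~\ref{lem:pair}. Let $N\in\A$, and let
$\mathcal C$ be a countable family of $\T$-null sets. Then there is an
$N$-decomposable test $\cU\subseteq\cM$, stable under all members of
$\mathcal C$, such that $\T\cup\{\cU\}$ generates a rich system.
\end{lemma}

\begin{proof}
Let $R\subseteq\cM$ be finite, nonempty and $N$-decomposable. The test
$\cM/R=\bigcap_{A\in R}\cM/A$ is stable under all $\T$-null sets. Suppose that
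$D_1,D_2\in\cM/R$ are both contained in $N$, or both contained in
$K\setminus N$. Then
\[
  R[D_1,D_2]=R\cup\{A\cup D_i:A\in R,\ i=1,2\}
\]
is again an $N$-decomposable subset of $\cM$. We use this to enlarge $R$ in two
ways.

First, let $\cN\in\T$ and $p\in P_\T$. By Lemma~\ref{lem:pair}, there are
subsets $D_1,D_2$ of $N$ in $\cN\cap(\cM/R)$ that cover $K_p\cap N$. Put
$R'=R[D_1,D_2]$. By the same lemma, there are subsets $D'_1,D'_2$ of
$K\setminus N$ in $(\cN/D_1)\cap(\cN/D_2)\cap(\cM/R')$ that cover
$K_p\setminus N$. Put $R''=R'[D'_1,D'_2]$. The sets $H_i=D_i\cup D'_i$ belong
to $\cN$ and cover $K_p$, and $A\cup H_i\in R''$ for all $A\in R$.

Second, let $C\in\mathcal C$. Using stability in place of
Lemma~\ref{lem:pair}, the same two moves give an enlargement $R''$ and a set
$H\supseteq C$ with $A\cup H\in R''$ for all $A\in R$.

Starting from $R_0=\{\emptyset\}$, build $R_0\subseteq R_1\subseteq\cdots$ by
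these enlargements. Treat infinitely often each $C\in\mathcal C$, and each pair
$(\cN,p)$ with $\cN\in\T$ and $p$ in a fixed countable dense set
$Q\subseteq P_\T$. Let $\cU$ be the lower set generated by $\bigcup_kR_k$. It
is $N$-decomposable and stable under the members of $\mathcal C$. Every member
of the system generated by $\T\cup\{\cU\}$ contains a test
$\cN\cap(\cU/R_k)$ with $\cN\in\T$, and $Q\subseteq G(\cN\cap(\cU/R_k))$ by
construction. So this system is rich.
\end{proof}

Let $\mathcal W$ be the test consisting of the clopen sets that contain no
fiber. For a family $\I$ of closed sets, \emph{$\I$-stable} means $C$-stable
for all $C\in\I$.

\begin{proposition}[CH]\label{prop:CH}
There is a family $\I$ of closed nowhere dense subsets of $K$ with the
following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.8em]
\item $\mathcal W$ is $\I$-stable.
\item Every $\I$-stable test has two members that together cover a fiber.
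\item For each $N\in\A$, every $\I$-stable test contains an $N$-decomposable
$\I$-stable test.
\item If $P$ is the Cantor space, then every closed set contained in
$\bigcup\I$ belongs to $\I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\T_0$ be the system generated by $\mathcal W$. Given finitely many
$A\in\mathcal W$, choose a coordinate $n$ of $2^\N$ on which none of them
depends. The two sets $\{(p,z):z(n)=i\}$, $i=0,1$, cover $K$ and belong to each
$\mathcal W/A$. So $\T_0$ is rich. A $\T_0$-null set cannot contain a nonempty
clopen rectangle $P_0\times Q_0$, because $P\times(2^\N\setminus Q_0)$ belongs
to $\mathcal W$. Hence $\T_0$-null sets are nowhere dense.

By CH, list in order type $\omega_1$ all pairs $(\cM,N)$ consisting of a test
and a clopen set. If $P$ is the Cantor space, also include all closed sets
$D\subseteq K$ in the list. We construct increasing rich systems $\T_\alpha$
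and closed sets $C_\alpha$ such that $C_\beta$ is $\T_\alpha$-null whenever
$\beta\le\alpha$. At limit stages we take the union of the earlier systems.
Unless stated otherwise, $C_\alpha=\emptyset$ and $\T_{\alpha+1}=\T_\alpha$.

Suppose that the $\alpha$th entry is $(\cM,N)$. If $\cM$ fails to be stable
under some $\T_\alpha$-null set, let $C_\alpha$ be such a set. Otherwise apply
Lemma~\ref{lem:decompose} with $\mathcal C=\{C_\beta:\beta<\alpha\}$, and let
$\T_{\alpha+1}$ be generated by $\T_\alpha\cup\{\cU\}$.

Suppose that the entry is a closed set $D$. If $D$ is $\T_\alpha$-null, put
$C_\alpha=D$. Otherwise there is a point
$\xi\in D\setminus\bigcup_{\beta<\alpha}C_\beta$. Indeed, each
$\cN\in\T_\alpha$ contains an increasing sequence covering
$\bigcup_{\beta<\alpha}C_\beta$, so every compact subset of this union is
$\T_\alpha$-null. Let $\T_{\alpha+1}$ be generated by $\T_\alpha$ and
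$\cN_\xi=\{A\in\A:\xi\notin A\}$. The test $\cN_\xi$ equals all its translates
and is stable under the earlier sets $C_\beta$. Moreover,
$G(\cN\cap\cN_\xi)$ contains every $p\in G(\cN)$ with $\xi\notin K_p$. Since
$P$ has no isolated points, $\T_{\alpha+1}$ is rich.

Put $\I=\{C_\alpha:\alpha<\omega_1\}$. All members of all $\T_\alpha$ are
$\I$-stable, which gives (a). If $\cM$ is $\I$-stable, then the second
alternative occurred at the stage assigned to $(\cM,N)$. Thus
Lemma~\ref{lem:pair} gives (b), and the test $\cU$ gives (c). Finally, if a
listed closed set $D$ is not in $\I$, then $\cN_\xi$ is $\I$-stable for some
$\xi\in D$. Hence $\xi\notin\bigcup\I$, which proves (d).
\end{proof}

\subsection{The frames and their squares}

Fix $\I$ as in Proposition~\ref{prop:CH}, and define
\[
  L=\{u\in\Op(K):\operatorname{int}(u\cup C)=u\text{ for all }C\in\I\}.
\]
This is the intersection of the open sublocales of $K$ determined by the sets
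$K\setminus C$, so it is a frame. The join of a subfamily is the least member
of $L$ containing its union. Since the members of $\I$ are nowhere dense, $\A$
is a basis of $L$. For tuples of sets, we apply $\setminus A$, $\cap N$ and
$*_N$ coordinatewise.

\begin{lemma}\label{lem:CHopen}
Let $n\in\{1,2\}$. An upper set $W$ of $\A^n$ belongs to $\sigma_{\A^n}(L^n)$
if and only if, for all $w\in W$ and $C\in\I$, there is a clopen $A\supseteq C$
with $w\setminus A\in W$.
\end{lemma}

\begin{proof}
Necessity holds because $w$ is the directed join of the tuples $w\setminus A$
with $A\supseteq C$. For sufficiency, let $F$ be the set of tuples in
$\Op(K)^n$ that lie above no member of $W$. By compactness, $F$ is closed under
directed unions. By hypothesis, it is closed under the operations
$(u_i)\mapsto(\operatorname{int}(u_i\cup C))$ for $C\in\I$. The join in $L^n$
of an ideal of $\A^n$ is obtained from its union by iterating these operations
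transfinitely. So if the ideal misses $W$, its join lies in $F$. Now apply
Lemma~\ref{lem:trace}.
\end{proof}

Consequently, if $O\subseteq L^n$ is Scott open and $w\in O\cap\A^n$, then
\[
  \cM(w,O)=\{A\in\A:w\setminus A\in O\}
\]
is an $\I$-stable test. Conversely, if $\cU$ is an $\I$-stable test and
$w\in\A^n$, then $\ua\{w\setminus A:A\in\cU\}$ is a Scott-open neighborhood
of $w$.

\begin{lemma}\label{lem:patch}
Let $n\in\{1,2\}$, $x,y\in\A^n$ and $N\in\A$. If $x*_Ny$ lies in a Scott-open
set $O\subseteq L^n$, then there are Scott-open sets $U\ni x$ and $V\ni y$ with
$U\cap V\subseteq O$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:CH}(c), choose an $N$-decomposable $\I$-stable test
$\cU\subseteq\cM(x*_Ny,O)$. For $A,A'\in\cU$,
\[
  (x\setminus A)\vee(y\setminus A')\ \ge\ (x*_Ny)\setminus(A*_NA')\ \in O.
\]
Take $U=\ua\{x\setminus A:A\in\cU\}$ and $V=\ua\{y\setminus A:A\in\cU\}$.
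\end{proof}

\begin{theorem}[CH]\label{thm:CH}
For either choice of $P$, the space $\Sigma L$ is a topological
join-semilattice, $\Sigma(L^2)$ is not, and
$\Sigma(L^2)\ne\Sigma L\times\Sigma L$. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item if $P$ is a point, then $\Sigma(L^2)$ is not sober;
\item if $P$ is the Cantor space, then $L\cong\Op(X)$ for a subspace $X$ of
$K$, and $\Sigma(L^2)$ is sober.
\end{enumerate}
\end{theorem}

\begin{proof}
Joint continuity of the join need only be checked at pairs of basis elements.
For $x,y\in\A$ we have $x\vee y=x*_xy$. So Lemma~\ref{lem:patch} shows that
$\Sigma L$ is a topological join-semilattice.

By Proposition~\ref{prop:CH}(a) and Lemma~\ref{lem:CHopen}, the set
\[
  O=\ua\{(w_1,w_2)\in\A^2:w_1\cap w_2\text{ meets every fiber}\}
\]
is Scott open in $L^2$. It contains $(K,K)$. Let $U\ni(K,\emptyset)$ and
$V\ni(\emptyset,K)$ be Scott open. By Proposition~\ref{prop:CH}(b), the test
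$\cM((K,\emptyset),U)\cap\cM((\emptyset,K),V)$ has members $A$ and $A'$ that
cover a fiber. Then
\[
  (K\setminus A,K\setminus A')\in(U\cap V)\setminus O.
\]
So the join of $L^2$ is not jointly continuous. Taking $U$ and $V$ of the form
$U_0\times L$ and $L\times V_0$ shows that $O$ contains no open rectangle
around $(K,K)$.

(1) Here $L^2\setminus O$ is the set $\Delta=\{(u,v):u\cap v=\emptyset\}$,
which has no greatest element. We verify irreducibility as in
\cite{XiShenZhao2026}. Let Scott-open sets $U$ and $V$ meet $\Delta$ at
$x,y\in\A^2$, respectively. Choose $A,A'\in\cM(x,U)\cap\cM(y,V)$ with
$A\cup A'=K$. Then $(x\setminus A)\vee(y\setminus A')$ belongs to
$U\cap V\cap\Delta$.

(2) Put $X=K\setminus\bigcup\I$. For an open $u\subseteq K$, let $u^*$ be the
largest open set with the same trace on $X$. Then $u^*\in L$, since the members
of $\I$ miss $X$. If $u\in L$ and $A\subseteq u^*$ is clopen, then
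$A\setminus u\in\I$ by Proposition~\ref{prop:CH}(d), and so $A\subseteq u$.
Thus $u=u^*$ for $u\in L$, and $u\mapsto u\cap X$ is an isomorphism of $L$ onto
$\Op(X)$.

Let $F\subseteq L^2$ be irreducible and closed. By Lemma~\ref{lem:patch},
$F\cap\A^2$ is closed under every operation $*_N$. Let $x,y\in F\cap\A^2$ and
$z=x\vee y$. Then
\[
  \mathcal J=\{N\in\A:z\cap N\in F\}
\]
is an ideal of $\A$, because $z\cap(N\cup N')=(z\cap N)*_N(z\cap N')$.

Let $\xi\in X$. For each coordinate $i$ with $\xi\in z_i$, the Scott-open set
$\{v\in L^2:\xi\in v_i\}$ meets $F$ at $x$ or at $y$. By irreducibility, some
$v\in F$ lies in all these sets. Then $z\cap N\le v$ for a small clopen
neighborhood $N$ of $\xi$, so $\xi\in\bigcup\mathcal J$. Hence $\mathcal J$
covers $X$, and
\[
  z=\bigvee_{N\in\mathcal J}(z\cap N)\in F.
\]
Thus $F\cap\A^2$ is directed, and its join is the greatest element of $F$.
\end{proof}

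\section{The characterization theorem}

We can now assemble the Main Theorem.

\begin{proof}[Proof of the Main Theorem]
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are classical
\cite[Corollary~II-1.12]{GierzEtAl2003}, and (3) $\Rightarrow$ (4) is
Theorem~\ref{thm:baire}. If $\ug$, then (4) $\Rightarrow$ (1) by
Theorem~\ref{thm:product} with $M=L$.

Assume CH. Let $L_1$ and $L_2$ be the frames of Theorem~\ref{thm:CH} for which
$P$ is a point and the Cantor space, respectively. Then $L_2$ satisfies (2) but
not (1), and $L_2\times L_2$ satisfies (3) but not (2). The frame
$L_1\times L_1$ fails (3). It satisfies (4) by
Corollary~\ref{cor:baireproduct}, since $\Sigma L_1$ is sober.
\end{proof}

\begin{corollary}\label{cor:products}
Assume $\ug$. Let $(L_i)$ be any family of meet-continuous lattices with
countable bases and sober Scott spaces. Then
$\Sigma\prod_iL_i=\prod_i\Sigma L_i$, and this space is sober.
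\end{corollary}

\begin{proof}
Topological products of sober spaces are sober. So the finite case follows by
induction from Theorems~\ref{thm:baire} and~\ref{thm:product}. In general, each
element of $\prod_iL_i$ is the directed join of its restrictions to finite sets
of coordinates, extended by $0$. Hence every Scott-open set is a union of
cylinders over Scott-open subsets of finite subproducts.
\end{proof}

\begin{corollary}
If ZFC is consistent, then each of the following statements is independent of
ZFC.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every second-countable $T_3$ space $X$, the space $\Sigma\Op(X)$ is
sober if and only if it is a topological join-semilattice.
\item If two frames with countable bases have sober Scott spaces, then so does
their product.
\end{enumerate}
\end{corollary}

\begin{proof}
Both statements hold under $\ug$. Under CH, the first fails for $X\sqcup X$,
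where $X$ is the space of Theorem~\ref{thm:CH}(2), because
$\Op(X\sqcup X)\cong\Op(X)^2$. The second fails by Theorem~\ref{thm:CH}(1).
\end{proof}

\begin{corollary}\label{cor:analytic}
If $L$ has analytic covers, then the four statements of the Main Theorem are
equivalent in ZFC.
\end{corollary}

\begin{proof}
Use the second case of Theorem~\ref{thm:product} for (4) $\Rightarrow$ (1).
\end{proof}

This applies to $\RO(X)$ for every second-countable space $X$. Indeed, an ideal
$I$ covers $b$ exactly when each nonzero basis element below $b$ has nonzero
meet with a member of $I$, and this is a Borel condition on $I$. Combined with
\cite{ErneGatzke1985}, Corollary~\ref{cor:analytic} thus recovers the result of
\cite{XiShenZhao2026} that $\Sigma\RO(\mathbb R)$ is not sober.

\begin{remark}
Without a countable basis, (3) $\Rightarrow$ (2) fails in ZFC, even for the
topology of a countable space. Let $X=X_1\sqcup X_2$, where
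$X_j=(\N\times\N)\cup\{\infty_j\}$ and all points of $\N\times\N$ are isolated.
A neighborhood of $\infty_1$ contains all but finitely many points of each
column $\{n\}\times\N$. A neighborhood of $\infty_2$ contains all but finitely
many columns. These are the familiar sequential and metric fans.

Let $F\subseteq\Op(X)$ be irreducible and closed, and put $w=\bigcup F$. By
irreducibility, each finite subset of $w$ is contained in a member of $F$.
Choose $v\in F$ containing the non-isolated points of $w$, and let
$E\subseteq w\setminus v$ be finite. If $v\cup E\notin F$, then the Scott-open
sets $\{u:u\cup E\notin F\}$ and $\ua E$ both meet $F$, while their
intersection does not. So $v\cup E\in F$ for all such $E$, and $w\in F$. Hence
$\Sigma\Op(X)$ is sober.

Let $O$ consist of the open sets that contain $\infty_1$, $\infty_2$ and at
least one copy of each point of $\N\times\N$. It is Scott open, because an open
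set containing $\infty_1$ and $\infty_2$ omits both copies of only finitely
many points. Let $U\ni X_1$ and $V\ni X_2$ be Scott open. For each $n$ there is
an $f(n)$ with $X_2\setminus\{(n,f(n))\}\in V$. For some $n$ we also have
$X_1\setminus\{(n,f(n))\}\in U$. The union of these two sets lies in
$(U\cap V)\setminus O$, although $X_1\cup X_2\in O$. So the join is not jointly
continuous.
\end{remark}

\end{document}
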